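# Chapman–Enskog expansion for the ordered phase of the Vicsek model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known hydrodynamic equations for the standard, time-discrete Vicsek model assume molecular chaos and hold only next to the flocking threshold. We prove that molecular chaos is exact in the limit of large mean free path, with any fixed number of collision partners. We then expand the multi-particle Enskog equation around the ordered state, without truncating angular modes. This gives nonlinear equations for the density and the flocking direction to second order in gradients, including collisional transport, together with an error bound. The expansion needs one spectral condition. It is proved for every noise strength at large density and for every density at small noise. At infinite density all transport coefficients are elementary functions of the noise, and the uniform flock has two transverse instabilities far from the threshold. The near-threshold coefficients are reduced to one-dimensional Bessel integrals.

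## 1. Introduction

The Vicsek model (VM) [1] is the reference model for collective motion. Symmetry fixes the form of its large-scale equations [2], but their coefficients have to come from the microscopic rules. Boltzmann approaches provide them for related models with binary collisions [3].

For the standard VM, with its discrete time step and multi-particle collisions, Ihle derived an Enskog-type equation and treated it by a Chapman–Enskog expansion [4, 5]. That derivation has four limitations:

- Molecular chaos is assumed.
- The expansion is around the disordered state, so the noise must be close to its critical value.
- Collisional transport is neglected.
- The coefficients are infinite series of $n$-dimensional integrals.

Later work supplied large-density asymptotics [6], the collisional viscosity [7], amplitude equations at the bifurcation [8] and correlation corrections [9]. Kinetic stability calculations that bypass hydrodynamics were also made for a metric-free variant [10]. A recent overview is given in [11]. To our knowledge, hydrodynamic equations for the standard VM are not available away from the threshold, and its Enskog equation has not been proved in any limit.

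This paper provides both. The main result is Eqs. (10)–(12), with the error bound of Theorem 3. Theorem 1 connects the kinetic equation to the particles, and Theorem 2 verifies the one hypothesis of the expansion.

Related results exist for time-continuous models in which a particle responds to a mean field. Degond and Motsch introduced generalized collision invariants to obtain equations for density and direction [12], and we use this idea. Diffusive corrections, density-dependent coefficients and a rigorous limit followed in [13–15]. Propagation of chaos was proved in [16] for models in which the number of partners diverges. These works do not cover synchronous updates with finitely many partners, where even the local equilibrium is not known explicitly.

## 2. The Vicsek model

Time is measured in units of the time step and length in units of the mean free path $\Lambda=v_0\tau$. The interaction radius is then $r=r_0/\Lambda$. On a torus of side larger than 4, the $N$ particles evolve by

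$$
\Phi_i=\operatorname{Arg}\sum_{|x_j-x_i|\le r}e^{i\theta_j},\qquad \theta_i'=\Phi_i+\xi_i,\qquad x_i'=x_i+\mathbf e(\theta_i'), \tag{1}
$$

where $\mathbf e(\theta)=(\cos\theta,\sin\theta)$ and the sum includes $i$. The noises $\xi_i$ are independent, with density $\omega=1/\eta$ on $[-a,a]$, where $a=\eta/2\in(0,\pi)$.

We write

$$
g_m=\frac{\sin ma}{ma},\qquad g=g_1,\qquad \langle h\rangle=\int_0^{2\pi}h\,d\theta,\qquad \tilde\varphi=\omega*\varphi .
$$

The one-particle density $f$ is multiplied by $\pi r^2$. Thus $\rho=\langle f\rangle$ is the local mean number of collision partners, called $M_R$ in [5].

## 3. Kinetic theory

### 3.1 The collision operator

Let $Z_\mu$ be the sum of $e^{i\theta_j}$ over a Poisson process of angles with intensity $\mu$. Define $G$ and $K$ by

$$
\langle\varphi\,G(f,\mu)\rangle=\int f(\theta)\,\mathbb E\,\varphi\big(\operatorname{Arg}(e^{i\theta}+Z_\mu)\big)\,d\theta,\qquad K=\omega*G . \tag{2}
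$$

The Enskog equation of [4, 5] then reads

$$
f_{t+1}=\mathcal S\,K(f_t,\bar f_t),\qquad (\mathcal Sf)(x,\theta)=f(x-\mathbf e(\theta),\theta). \tag{3}
$$

The bar denotes the average over the interaction disc. Its Fourier multiplier is $B=2J_1(r|k|)/(r|k|)=1-r^2k^2/8+\dots$. We set $\mathcal C(f)=K(f,f)$.

Rotating all angles rotates $\Phi$ by the same amount. The $n$-particle term of $G$ therefore has the form

$$
\frac{e^{-\langle\mu\rangle}}{(n-1)!}\int f(\theta+\alpha_1)\prod_{j=2}^n\mu(\theta+\alpha_j)\,d\varpi_n(\alpha),
$$

with a positive measure $\varpi_n$ of mass $(2\pi)^{n-1}$. Hence $G$ is an entire function on the space $\mathcal X$ of continuous functions of $\theta$, and it is bounded on bounded sets. Convolution with $\omega$ is compact on $\mathcal X$, so $K$ and its derivatives are compact.

At infinite density, $K$ will be replaced by

$$
K_\infty(f,\mu)=\langle f\rangle\,\omega\big(\theta-\operatorname{Arg}\langle e^{i\theta}\mu\rangle\big). \tag{4}
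$$

### 3.2 Molecular chaos

**Theorem 1.** *Let the particles be initially independent, with a density proportional to $f_0\ge0$.*

*(a) Let $f_0$ be continuous, and let $r\to0$ with $\pi r^2N\to\int\langle f_0\rangle dx$. Then at every time $t$ the measure $\pi r^2\sum_i\delta_{(x_i,\theta_i)}$ converges weakly, in probability, to the solution of $f_{t+1}=\mathcal S\,\mathcal C(f_t)$.*

*(b) Let $f_0$ be bounded, and let $N\to\infty$ at fixed $r$. Then the normalized empirical measure converges to the normalized solution of (3) with $K_\infty$, as long as $\langle e^{i\theta}\bar f_t\rangle$ has no zero.*

The proof of (a) uses the fact that the latest noise spreads each particle independently over an arc much longer than $r$.

**Proof of (a).** Condition on everything that happened before the latest noise was drawn. The pairs $(x_i,\theta_i)$ at time $t$ are then independent. Each particle falls into a given disc of radius $r$ with probability at most $Cr$.

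Let $\Pi$ be the conditional mean of the measure in the theorem. The measure differs from $\Pi$ by fluctuations of variance $O(r^2)$, so it suffices to study $\Pi$. We show by induction on $t$ that, for all fixed $\delta>0$ and integers $l$,

$$
\Pi_l^\delta(y):=\frac1{\pi\delta^2r^2}\int_{|x-y|\le\delta r}e^{il\theta}\,d\Pi\ \longrightarrow\ \langle e^{il\theta}f_t(y)\rangle\quad\text{in }L^2(dy), \tag{5}
$$

in probability. This implies weak convergence of $\Pi$, and it is clear at $t=0$.

*Step 1: occupation numbers.* Let $n_t(y)$ count the particles within distance $r$ of $y$. Conditionally, $n_{t+1}(y)$ is a sum of independent Bernoulli variables, with mean at most $\eta^{-1}\int n_t(y-\mathbf e(\theta))d\theta$. By induction, every moment of $n_t(y)$ is bounded uniformly in $y$ and $r$.

*Step 2: collision.* Put $\Xi=\pi r^2\sum_i\delta_{(x_i,\Phi_i)}$, and let $\varphi$ be a continuous test function. Resampling one particle changes only the mean angles near its old and new positions. The Efron–Stein inequality [17] and Step 1 bound the expected conditional variance of $\int\varphi\,d\Xi$ by

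$$
Cr^4\,\mathbb E\sum_i n_t(x_i)^2=O(r^2).
$$

To find the conditional mean, fix particle $i$ at $(y,\theta)$, and let $p_j\le Cr$ be the probability that particle $j$ lies in its disc. Let $\mu_y$ be the conditional intensity of angles in that disc, whose $l$-th moment is $\Pi_l^1(y)$. By Le Cam's inequality [18], the angles of the neighbours form a Poisson process of intensity $\mu_y$, up to a total-variation error

$$
p_i+\sum_jp_j^2\le Cr(1+\langle\mu_y\rangle).
$$

We need $\mu_y\to f_t(y)$ at points that are typical for $\Pi$. Let $\Delta(y)=|\Pi_l^1(y)-\langle e^{il\theta}f_t(y)\rangle|$. For $|y-y'|\le\delta r$ with $\delta<1$,

$$
\Delta(y)\le\Delta(y')+(1+\delta)^2\Pi_0^{1+\delta}(y')-(1-\delta)^2\Pi_0^{1-\delta}(y')+o(1).
$$

Average over $y'$ and integrate with respect to $\Pi$. This gives the integral of the right-hand side against $\Pi_0^\delta(y')dy'$, which tends to $4\delta\int\rho^2dx$ by (5). Since $\delta$ is arbitrary, $\int\Delta\,d\Pi\to0$.

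The expectation in (2) is weakly continuous at every absolutely continuous $\mu$, because then $e^{i\theta}+Z_\mu\ne0$ almost surely. Bounded convergence now gives $\Xi\to G(f_t,f_t)$ weakly.

*Step 3: streaming.* The next conditional mean is $\Pi'=\mathcal S(\omega*\Xi)$. It converges weakly to $f_{t+1}$, so each of its Fourier modes converges. It remains to control large wave vectors, which is a form of velocity averaging [19].

Let the subscripts $l,m$ label angular moments, and let a hat denote the spatial Fourier transform. The Jacobi–Anger expansion gives

$$
|\hat\Pi_l'^{\,\delta}(k)|\le\sum_m|g_m|\,|J_{l-m}(|k|)|\,|\hat\Xi_m^\delta(k)| .
$$

We have $|\Xi_m^\delta|\le\Xi_0^\delta$ pointwise. Cauchy–Schwarz and Parseval then yield

$$
\sum_{|k|>k_0}|\hat\Pi_l'^{\,\delta}(k)|^2\le C\,\|\Xi_0^\delta\|_2^2\,\Big(\sum_m|g_m|^{3/2}\Big)\sup_{|k|>k_0}\sum_m|g_m|^{1/2}J_{l-m}^2(|k|).
$$

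The first factor has bounded expectation by Step 1, and the second is finite. The last tends to zero as $k_0\to\infty$, because $\sum_mJ_m^2=1$, $g_m\to0$, and each $J_m$ decays. This proves (5) at time $t+1$.

**Proof of (b).** Weak convergence to a bounded density is uniform over discs of radius $r$. Hence $\Phi_i-\operatorname{Arg}\langle e^{i\theta}\bar f_t(x_i)\rangle\to0$ uniformly in $i$. The law of large numbers for the independent noises completes the induction. ∎

## 4. Deriving hydrodynamic equations

### 4.1 Background

Away from the threshold the magnitude of the momentum relaxes quickly. The slow fields are $\rho$ and the flocking direction $\Theta$. A description in these two fields requires a reference state that attracts homogeneous perturbations.

**Condition (H).** *There is an even fixed point $F=\mathcal C(F)\ge0$ with $\langle F\rangle=\rho$ and $j=\langle F\cos\theta\rangle>0$. The operator $L=\mathcal C'(F)$ has the eigenvalue 1 with algebraic multiplicity two, and its other eigenvalues satisfy $|z|<1$.*

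**Theorem 2.** *Condition (H) holds (a) for every $\eta\in(0,2\pi)$ and all sufficiently large $\rho$, and (b) for every $\rho>0$ and all sufficiently small $\eta$.*

The proof is given in Sec. 5. We first draw some consequences of (H).

Mass conservation makes the constant 1 an even left eigenvector of $L$. Rotational symmetry makes $F_\Theta=-\partial_\theta F$ an odd right eigenvector. The eigenvalue 1 is therefore simple in each parity sector. The implicit function theorem gives an analytic branch $F(\rho,\theta)$ on a density interval, on which (H) persists. The even right eigenvector is $F_\rho=\partial_\rho F$.

The state $F(\rho,\theta-\Theta)$ is also analytic in $\Theta$, although $\omega$ is discontinuous. Indeed, it solves the analytic differential equation $dF/d\Theta=-\omega'*G(F,F)$ in $\mathcal X$. It is strictly positive, because $F\ge e^{-\rho}\omega*F$.

Let $\chi$ be the odd left eigenvector, normalized by $\langle\chi F_\Theta\rangle=1$. It is the generalized collision invariant of the model. We use

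$$
Ph=F_\rho\langle h\rangle+F_\Theta\langle\chi h\rangle,\qquad R=(1-L)^{-1}\ \text{on}\ \ker P,\qquad L=L_1+L_2,
$$

where $L_1$ and $L_2$ are the derivatives of $K$ with respect to its two arguments.

### 4.2 Chapman–Enskog expansion

Let the fields $u=(\rho,\Theta)$ depend on $X=\epsilon x$ and $T=\epsilon t$. Write

$$
f=F(u)+\epsilon f_1+\epsilon^2f_2,\qquad \partial_Tu=U_1+\epsilon U_2,\qquad Pf_1=Pf_2=0 .
$$

Let $D=\partial_T+\mathbf e\cdot\nabla$, with time derivatives evaluated from $U_1$. Taylor expansion of $\mathcal S^{-1}f_{t+1}=K(f_t,\bar f_t)$ gives

$$
(1-L)f_1=-DF, \tag{6}
$$

$$
(1-L)f_2=-F_uU_2-D\big(f_1+\tfrac12DF\big)+\tfrac12\mathcal C''(f_1,f_1)+\tfrac{r^2}8L_2\nabla^2F . \tag{7}
$$

These equations are solvable exactly when $P$ annihilates their right-hand sides.

From now on $\theta$ is measured from $\Theta$. Let $\mathbf n=\mathbf e(\Theta)$ and $\mathbf n_\perp=\mathbf e(\Theta+\pi/2)$, and let $\partial_\parallel$ and $\partial_\perp$ be the derivatives along these vectors. The four gradients are

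$$
X_1=\partial_\parallel\rho,\qquad X_2=\partial_\perp\Theta,\qquad Y_1=\partial_\perp\rho,\qquad Y_2=\partial_\parallel\Theta .
$$

**First order.** Projecting (6) on 1 and on $\chi$ gives $\partial_T\rho=-j'X_1-jX_2$ and $\partial_T\Theta=-\sigma Y_1-cY_2$, with $j'=dj/d\rho$ and

$$
c=\langle\chi\cos\theta\,F_\Theta\rangle,\qquad \sigma=\langle\chi\sin\theta\,F_\rho\rangle . \tag{8}
$$

On any function of $\rho$ and the relative angle, $D$ therefore acts as $\sum_i(X_i\mathcal A_i+Y_i\mathcal B_i)$, where

$$
\begin{aligned}
\mathcal A_1&=(\cos\theta-j')\partial_\rho, & \mathcal A_2&=-j\,\partial_\rho-\sin\theta\,\partial_\theta,\\
\mathcal B_1&=\sin\theta\,\partial_\rho+\sigma\partial_\theta, & \mathcal B_2&=(c-\cos\theta)\partial_\theta .
\end{aligned}\tag{9}
$$

The $\mathcal A_i$ preserve parity and the $\mathcal B_i$ reverse it. Thus $f_1=-R\,DF$, and

$$
f_1+\tfrac12DF=-\sum_i(X_iA_i+Y_iB_i),\qquad A_i=(R-\tfrac12)\mathcal A_iF,\qquad B_i=(R-\tfrac12)\mathcal B_iF .
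$$

The $A_i$ are even, the $B_i$ are odd, and all four lie in $\ker P$.

**Second order.** In the projection of (7) on 1, the last two terms vanish by mass conservation.

In the projection on $\chi$, the time derivatives of $X_i$ and $Y_i$ drop out, since $\langle\chi A_i\rangle=\langle\chi B_i\rangle=0$. Parity removes all products $X_iX_k$ and $Y_iY_k$. The odd part of $\nabla^2F$ is $F_\Theta\nabla^2\Theta+2F_{\rho\Theta}\nabla\rho\cdot\nabla\Theta$.

Collecting the remaining terms and returning to microscopic units, we obtain the hydrodynamic equations

$$
\partial_t\rho+\nabla\cdot\Big[\Big(j-\sum_iD_i^\parallel X_i\Big)\mathbf n-\sum_iD_i^\perp Y_i\,\mathbf n_\perp\Big]=0, \tag{10}
$$

$$
\begin{aligned}
\partial_t\Theta+c\,\partial_\parallel\Theta+\sigma\,\partial_\perp\rho={}&\sum_i\big(\nu_i^\perp\partial_\perp X_i+\nu_i^\parallel\partial_\parallel Y_i\big)+\sum_{i,k}N_{ik}X_iY_k\\
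&+\frac{r^2}8\big(\kappa_1\nabla^2\Theta+2\kappa_2\nabla\rho\cdot\nabla\Theta\big).
\end{aligned}\tag{11}
$$

The transport coefficients are

$$
\begin{aligned}
D_i^\parallel&=\langle\cos\theta\,A_i\rangle, & D_i^\perp&=\langle\sin\theta\,B_i\rangle,\\
\nu_i^\perp&=\langle\chi\sin\theta\,A_i\rangle, & \nu_i^\parallel&=\langle\chi\cos\theta\,B_i\rangle,\\
\kappa_1&=\langle\chi L_2F_\Theta\rangle, & \kappa_2&=\langle\chi L_2F_{\rho\Theta}\rangle,
\end{aligned}\tag{12}
$$

$$
N_{ik}=\big\langle\chi\,[\mathcal B_kA_i+\mathcal A_iB_k+\mathcal C''(R\mathcal A_iF,R\mathcal B_kF)]\big\rangle .
$$

They depend only on $\rho$ and $\eta$. The last line of (11) is the complete collisional contribution at this order, for any $r$.

### 4.3 Error estimate

Take real-analytic, periodic initial fields, with $\rho$ inside the density interval of (H). The Cauchy–Kovalevskaya theorem gives local analytic solutions of

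$$
\partial_Tu_0=U_1(u_0),\qquad \partial_Tu_1=U_1'(u_0)u_1+U_2(u_0),\qquad u_1|_{T=0}=0 .
$$

Then $u=u_0+\epsilon u_1$ solves (10) and (11), in the variables $X$ and $T$, up to $O(\epsilon^2)$.

**Theorem 3.** *Assume (H) and fix $r\ge0$. There are $T_0,C>0$ such that, for small $\epsilon$, the solution of (3) that starts from $F(u)+\epsilon f_1(u)$ satisfies*

$$
\sup_{x,\theta}\big|f_t-F(u)-\epsilon f_1(u)\big|\le C\epsilon^2\qquad\text{for }t\le T_0/\epsilon . \tag{13}
$$

The second-order coefficients enter $u$ at order $\epsilon$, so this bound tests them as well. The use of analytic norms goes back to Nishida's treatment of the Boltzmann equation [20].

**Proof.** Let $f^{\rm app}=F+\epsilon f_1+\epsilon^2f_2$. By (6) and (7), it satisfies (3) up to $O(\epsilon^3)$, uniformly for $X$ in a fixed complex strip. Put $h_t=\mathcal S^{-1}(f_t-f_t^{\rm app})$ and

$$
\|h\|_\gamma=\sum_ke^{\gamma|k|}\|\hat h(k)\|_{\mathcal X},\qquad 0\le\gamma\le\gamma_0,
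$$

where $k$ is conjugate to $X$ and $\gamma_0$ is smaller than the width of the strip. This norm is submultiplicative, also for operator-valued functions.

*Collisions.* For complex $u$ near its real range, $L=P+Q$ with $PQ=QP=0$ and $\|Q^m\|\le Cq^m$ for some $q<1$. By Cauchy's estimates, the $u$-derivatives of $Q^m$ obey the same bound. With $P$ and $Q$ evaluated at $u(X,\epsilon t)$, define

$$
\mathcal N_{t,\gamma}(h)=\|Ph\|_\gamma+\|(1-P)h\|_\gamma+\sum_{m\ge1}\|Q^mh\|_\gamma .
$$

This norm is uniformly equivalent to $\|h\|_\gamma$. It satisfies

$$
\mathcal N_{t,\gamma}(Lh)\le\mathcal N_{t,\gamma}(h),\qquad \mathcal N_{t+1,\gamma}\le(1+C\epsilon)\mathcal N_{t,\gamma}.
$$

For $\gamma'<\gamma$, the triangle inequality applied mode by mode gives

$$
\mathcal N_{t,\gamma'}(h)+\|h\|_\gamma-\|h\|_{\gamma'}\le\mathcal N_{t,\gamma}(h). \tag{14}
$$

*Streaming.* The multipliers of $h\mapsto\mathcal Sh$ and $h\mapsto\overline{\mathcal Sh}$ differ from 1 by at most $e^{\beta_0\epsilon|k|}-1$, for some constant $\beta_0$. Take $\gamma'=\gamma-\beta\epsilon$ with $\beta\ge\beta_0$. By convexity of the exponential, both $\|\mathcal Sh-h\|_{\gamma'}$ and $\|\overline{\mathcal Sh}-h\|_{\gamma'}$ are at most

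$$
(\beta_0/\beta)\big(\|h\|_\gamma-\|h\|_{\gamma'}\big).
$$

*One step.* As long as $\|h_t\|_\gamma\le\epsilon$, expansion of $K$ gives, in the norm $\|\cdot\|_{\gamma'}$,

$$
h_{t+1}=Lh_t+L_1(\mathcal Sh_t-h_t)+L_2(\overline{\mathcal Sh_t}-h_t)+O(\epsilon\|h_t\|_\gamma+\epsilon^3).
$$

For $\beta$ large and fixed, (14) absorbs the two middle terms. Hence

$$
\mathcal N_{t+1,\gamma-\beta\epsilon}(h_{t+1})\le(1+C\epsilon)\mathcal N_{t,\gamma}(h_t)+C\epsilon^3 .
$$

Start from $h_0=O(\epsilon^2)$ and iterate with $\gamma=\gamma_0-\beta\epsilon t$. This yields $h_t=O(\epsilon^2)$ for $\epsilon t\le T_0$, where $T_0\le\gamma_0/\beta$. The assumption $\|h_t\|_\gamma\le\epsilon$ is therefore maintained. ∎

The same proof applies to $K_\infty$ if $\mathcal X$ is replaced by the space with norm $\sum_m e^{-|m|}|\langle e^{im\theta}h\rangle|$. In that space $K_\infty$ is analytic near the equilibria, and multiplication by $\mathbf e$ is bounded. The bound (13) then holds for every angular moment. One may start from the nonnegative function $F(u(X-\epsilon\mathbf e,-\epsilon))$, which equals $F+\epsilon f_1+O(\epsilon^2)$.

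### 4.4 Explicit coefficients

**Infinite density.** For $K_\infty$ one has $F=\rho\omega$, $j=g\rho$ and $\chi=\sin\theta/(g\rho)$. Moreover $L=P$, so that $R=1$.

Since $\omega'=(\delta_{-a}-\delta_a)/\eta$, Eq. (8) gives $c=\cos a$. Put

$$
s=\sin a,\qquad b=\langle\omega\sin^2\theta\rangle=\tfrac12(1-gc),\qquad V=1-b-g^2 .
$$

Then $\sigma=b/(g\rho)$, and (9) gives

$$
\begin{aligned}
2A_1&=(\cos\theta-g)\,\omega, & 2A_2&=g\rho\big[\tfrac12(\delta_a+\delta_{-a})-\omega\big],\\
2B_1&=\omega\sin\theta+(b/g)\,\omega', & B_2&=0 .
\end{aligned}
$$

These functions carry neither mass nor transverse momentum, so the $\mathcal C''$ term in $N_{ik}$ vanishes. The only further integral needed is $\langle\omega\sin^2\theta\cos\theta\rangle=gs^2/3$. The results are listed in Table 1.

| Coefficient | $i=1$ | $i=2$ |
|---|---|---|
| $D_i^\parallel$ | $V/2$ | $g\rho(c-g)/2$ |
| $D_i^\perp$ | $0$ | $0$ |
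| $\nu_i^\perp$ | $(s^2/3-b)/(2\rho)$ | $(s^2-b)/2$ |
| $\nu_i^\parallel$ | $(s^2/3-bc/g)/(2\rho)$ | $0$ |
| $N_{i1}$ | $-bV/(2g^2\rho^2)$ | $(5gs^2-9bc)/(6g\rho)$ |
| $N_{i2}$ | $(g-c-gs^2/3)/(4g\rho)$ | $-s^2/2$ |
| $\kappa_i$ | $1$ | $1/\rho$ |

**Table 1.** Transport coefficients at infinite density, for all $0<\eta<2\pi$.

Distortions of the direction are advected with velocity $v_0\cos(\eta/2)$, which points against the flock for $\eta>\pi$. The kinetic viscosity along the flock, $\nu_2^\parallel$, vanishes exactly.

**Small noise.** The following expressions are formal leading terms, and we do not estimate their remainders. Let $n-1$ be Poisson distributed with mean $\rho$, and put

$$
\zeta=\mathbb E[1/n]=(1-e^{-\rho})/\rho .
$$

For small angles, $\Phi$ is the arithmetic mean. Hence $\chi=\theta/\rho$, and the variance of $F/\rho$ is $\Sigma=\eta^2/[12(1-\zeta)]$. The operator $L$ multiplies the second moment of a massless perturbation by $\zeta$. Equations (8) and (12) give

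$$
j=\rho\Big(1-\frac\Sigma2\Big),\qquad \sigma=\frac{(\rho\Sigma)'}{\rho},\qquad \nu_2^\perp=(2\Sigma-\rho\Sigma')\frac{1+\zeta}{2(1-\zeta)},\qquad \kappa_1=1-\zeta .
$$

### 4.5 Discussion

Theorems 1(a), 2 and 3 derive (10) and (11) from the particle rule (1), with finitely many collision partners and no closure assumption. The limit $r\to0$ is taken before $\epsilon\to0$. Theorem 1(b) gives the same conclusion at infinite density for every $r$, including the collisional terms.

Some restrictions remain:

- When both $r>0$ and $\rho<\infty$, Eq. (3) is still a mean-field approximation.
- Outside the two regions of Theorem 2, condition (H) is a hypothesis.
- The constants are not uniform up to the threshold, where [5, 8] remain the appropriate description.
- Theorem 3 covers analytic fields and a finite macroscopic time. It does not address the renormalization by fluctuations described in [2].

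## 5. Existence and relaxation of the ordered state

This section proves Theorem 2. Let $L^\dagger$ be the adjoint of $L$ with respect to $\langle\varphi h\rangle$. Both operators are compact on $\mathcal X$, so they share their nonzero eigenvalues and multiplicities.

Put $Z=Z_F$ and $Z'=Z+e^{i\theta_0}$, where $\theta_0$ has density $F/\rho$. Differentiating the Poisson series gives

$$
\begin{aligned}
L_1^\dagger\varphi(\theta)&=\mathbb E\,\tilde\varphi\big(\operatorname{Arg}(e^{i\theta}+Z)\big),\\
L_2^\dagger\varphi(\theta)&=\rho\,\mathbb E\big[\tilde\varphi\big(\operatorname{Arg}(e^{i\theta}+Z')\big)-\tilde\varphi(\operatorname{Arg}Z')\big].
\end{aligned}\tag{15}
$$

We also use $\tilde\varphi'(\theta)=[\varphi(\theta+a)-\varphi(\theta-a)]/\eta$.

### 5.1 Large density

Consider the even continuous probability densities $p\le1/\eta$ with $\langle p\cos\theta\rangle\ge g/2$. They form a closed convex set.

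Uniformly on this set, $Z_{\rho p}/\rho-\langle p\cos\theta\rangle\to0$ in probability as $\rho\to\infty$. Hence $\Phi\to0$, and the polarization after the collision tends to $g$. The compact map $p\mapsto\mathcal C(\rho p)/\rho$ therefore preserves the set for large $\rho$. Schauder's theorem gives a fixed point $F$, for which $Z/\rho\to g$ in probability.

By a fourth-moment bound, the event $|Z|<\rho g/4$ has probability $O(\rho^{-2})$. It contributes $O(1/\rho)$ to (15) in operator norm. Outside this event, adding one unit vector moves the argument by $O(1/\rho)$, with a Lipschitz constant $O(1/\rho)$ in $\theta$. Thus the remaining part of (15) maps the unit ball into a fixed bounded set of Lipschitz functions.

Furthermore, $\rho[\operatorname{Arg}(e^{i\theta}+Z')-\operatorname{Arg}Z']\to\sin\theta/g$ in probability. For each $\varphi$ we therefore have, uniformly in $\theta$,

$$
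L_1^\dagger\varphi\to\tilde\varphi(0),\qquad L_2^\dagger\varphi\to\tilde\varphi'(0)\,\frac{\sin\theta}g . \tag{16}
$$

The sum of these limits is a projection of rank two.

We now apply Anselone's theorem [21]. It concerns operators that converge strongly and map the unit ball into one common compact set. Their spectra eventually lie in any given neighbourhood of the limiting spectrum. Each nonzero limiting eigenvalue is approximated with its full algebraic multiplicity.

Consequently $L$ has exactly two eigenvalues near 1, and the others are near 0. Mass conservation and rotational symmetry force both to equal 1. This proves (a).

### 5.2 Small noise

**A pointwise bound.** For $n$ angles in $[-\pi,\pi]$, their mean angle satisfies

$$
|\Phi|\le\frac{|\theta_1|}n+2\pi\max_{j\ge2}|\theta_j| . \tag{17}
$$

The case $n=1$ is trivial. For $n=2$, either $\Phi=(\theta_1+\theta_2)/2$, or else $|\theta_1|+|\theta_2|>\pi$ and $|\Phi|=\pi-|\theta_1+\theta_2|/2$. In both cases $|\Phi|\le(|\theta_1|+3|\theta_2|)/2$.

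For $n\ge3$, differentiation shows that $|\operatorname{Arg}(n-1+e^{i\theta_1})|\le|\theta_1|/n$. The true sum differs from $n-1+e^{i\theta_1}$ by a relative amount of at most $2\max_{j\ge2}|\theta_j|$. The argument changes by at most $\pi$ times this amount, which proves (17).

**Existence.** Let the angles be independent, with an even density of second moment $\Sigma$. Let $n-1$ be Poisson distributed with mean $\rho$, and fix a small $\delta>0$.

If all $|\theta_j|\le\delta$, then $\Phi$ differs from the arithmetic mean by $O(\max|\theta_j|^3)$. By symmetry, this event contributes at most

$$
\zeta\,\mathbb E[\theta^2;|\theta|\le\delta]+C\delta^2\Sigma
$$

to $\mathbb E\,\Phi^2$. Otherwise, apply (17) with an angle larger than $\delta$ in the role of $\theta_1$. This event contributes at most

$$
(1+\delta)\zeta\,\mathbb E[\theta^2;|\theta|>\delta]+C\Sigma^2/\delta^3 .
$$

Since $\zeta<1$, it follows that $\mathbb E\,\Phi^2\le\frac12(1+\zeta)\Sigma$ for small $\Sigma$. The noise adds at most $\eta^2/12$.

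For small $\eta$, the even continuous probability densities $p\le1/\eta$ with $\Sigma\le\eta^2/[6(1-\zeta)]$ therefore form an invariant set. Schauder's theorem gives a fixed point $F$ with $j>0$.

**Spectrum.** The constants and the hyperplane $\langle\varphi F_\Theta\rangle=0$ are invariant under $L^\dagger$. They account for two eigenvalues equal to 1. If (H) fails, there is thus a nonconstant $\varphi$ in this hyperplane with

$$
z\varphi(\theta)=\mathbb E\big[n\,\tilde\varphi(\Phi(\theta,\theta_2,\dots,\theta_n))\big]+\text{const},\qquad |z|\ge1 . \tag{18}
$$

Here we have combined the two lines of (15).

Suppose this happens along a sequence $\eta\to0$. Use the variable $y=\theta/\eta$, in which the $y_j$ have bounded second moments. Normalize $\varphi$ by $\varphi(0)=0$ and $\sup|\varphi|/W=1$, where $W=1+|y|^{3/2}$.

By (17) and (18),

$$
|z\varphi(y)|\le q|y|^{3/2}+C
$$

for a fixed $q$ with $\mathbb E\,n^{-1/2}<q<1$. Hence $z$ is bounded, and the supremum of $|\varphi|/W$ is attained in a fixed bounded interval.

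On bounded intervals, $\Phi/\eta$ in (18) may be replaced by $\bar y=(y+y_2+\dots+y_n)/n$ with an error $o(1)$. This holds because $\tilde\varphi$ is locally Lipschitz, uniformly in $\eta$, and the second moments control the tails. The resulting functions of $y$ are equicontinuous. Along a subsequence, $z$ and the law of the $y_j$ converge, and $\varphi\to\varphi_0\not\equiv0$ locally uniformly, with

$$
z_0\varphi_0(y)=\mathbb E[n\,\tilde\varphi_0(\bar y)]+\text{const},\qquad |\varphi_0|\le W .
$$

Each convolution gains a derivative. Hence $|\varphi_0''|\le CW$ and

$$
z_0\varphi_0''(y)=\mathbb E\big[n^{-1}\tilde\varphi_0''(\bar y)\big].
$$

Iterating this identity $m$ times gives $|\varphi_0''(y)|\le C_y\,\zeta^m m^{3/2}$, because each iteration increases $|y|$ by at most a square-integrable amount. Thus $\varphi_0$ is linear.

Finally, $0=\langle\varphi F_\Theta\rangle=\rho\,\mathbb E\,\tilde\varphi'(\Phi)$. In the limit, this says that the slope of $\varphi_0$ is zero. Since $\varphi_0(0)=0$, we have a contradiction, which proves (b). ∎

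## 6. Evaluation of angular integrals

The sum over particle numbers in $K$ can be done in closed form. We use Kluyver's Bessel-function method for planar random walks [22], which was applied to network versions of the VM in [23].

Since $\int_0^\infty J_m(k)\,dk/k=1/m$, every $Z\ne0$ and $m\ge1$ satisfy

$$
e^{im\operatorname{Arg}Z}=m(-i)^m\int_0^\infty\frac{dk}k\int_0^{2\pi}\frac{d\psi}{2\pi}\,e^{im\psi}e^{ik\,\mathbf e(\psi)\cdot Z}.
$$

Put $\check f=\langle f\,e^{ik\cos(\theta-\psi)}\rangle$. The Poisson average then gives

$$
\langle e^{im\theta}K(f,\mu)\rangle=mg_m(-i)^m\int_0^\infty\frac{dk}k\int_0^{2\pi}\frac{d\psi}{2\pi}\,e^{im\psi}\,\check f\,e^{\check\mu-\langle\mu\rangle}. \tag{19}
$$

The operators $L_1$, $L_2$ and $\mathcal C''$ in (12) follow by differentiation, at any density.

Equation (19) also sums the five series from which all near-threshold coefficients of [5] are built. Let $M$ be the partner number and $\rho_0$ the number density. For $f=\mu$ with real normalized moments $c_m$,

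$$
\check f/M=J_0+2ic_1J_1\cos\psi-2c_2J_2\cos2\psi+\dots
$$

In the notation of [5], a collision acts as

$$
c_1\mapsto\lambda c_1+\rho_0Sc_1c_2+\rho_0^2\Gamma c_1^3,\qquad c_2\mapsto pc_2+\rho_0qc_1^2 .
$$

Let $H(z)=ze^{M(z-1)}$, with derivatives evaluated at $z=J_0(k)$, and let $I[\,\cdot\,]=\int_0^\infty(\cdot)\,dk/k$. Taylor expansion of (19) gives

$$
\begin{gathered}
\lambda=g_1I[H'J_1],\qquad p=2g_2I[H'J_2],\qquad \rho_0q=g_2I[H''J_1^2],\\
\rho_0S=-g_1I[H''J_1J_2],\qquad \rho_0^2\Gamma=-\tfrac12g_1I[H'''J_1^3].
\end{gathered}\tag{20}
$$

## 7. Consistency checks

**Threshold.** Formally approaching the threshold, $F_\Theta$ and $\chi$ become proportional to $\sin\theta$, and $c\to0$. Then $\mathcal B_2F$ is a pure second harmonic, on which $L$ acts as the number $p$. Equation (12) gives

$$
\nu_2^\parallel\to\frac14\Big(\frac1{1-p}-\frac12\Big)=\frac{1+p}{8(1-p)} .
$$

This is the viscosity found in [5] from both the Chapman–Enskog expansion and a Green–Kubo relation.

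**Infinite density.** The exact one-step matrix (A.1) below involves no gradient expansion. Expanding its logarithm gives $\ln\mathsf A=-i\mathsf H-\mathsf D+O(k^3)$, with

$$
\mathsf H=\begin{pmatrix}gk_x&gk_y\\ (b/g)k_y&ck_x\end{pmatrix},\qquad
\mathsf D=\frac12\begin{pmatrix}Vk_x^2&g(c-g)k_xk_y\\ (\tfrac23s^2-b-\tfrac{bc}g)k_xk_y&(s^2-b)k_y^2+\tfrac14r^2k^2\end{pmatrix}.
$$

This agrees term by term with the linearization of (10) and (11), using Table 1.

## 8. Conclusion

We have derived the hydrodynamics of the standard Vicsek model in its ordered phase. The main results are:

1. A proof of molecular chaos at large mean free path, for any density and any noise $0<\eta<2\pi$ (Theorem 1).
2. The nonlinear equations (10)–(12), with an error bound that holds unconditionally at large density and at small noise (Theorems 2 and 3).
3. All coefficients in elementary form at infinite density (Table 1), and the closed forms (20) at the threshold.
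4. The two transverse instabilities derived in the Appendix.

It remains open to prove (H) throughout the ordered phase, and to control correlations when both $r$ and the density are finite.

## Appendix. Linear stability analysis

Consider a uniform flock along $x$ at infinite density. Perturb its post-collisional fields by $(\delta\rho/\rho,\delta\Theta)e^{ik\cdot x}$, and put $E=e^{-ik\cdot\mathbf e(\theta)}$. By (3) and (4), one time step multiplies the amplitudes by

$$
\mathsf A(k)=\begin{pmatrix}\langle\omega E\rangle&\langle\omega\,\partial_\theta E\rangle\\ B\langle\omega E\sin\theta\rangle/g&B\langle\omega\,\partial_\theta(E\sin\theta)\rangle/g\end{pmatrix}. \tag{A.1}
$$

For longitudinal $k$, this matrix is diagonal, with entries of modulus at most one. This agrees with the longitudinal restabilization found in [6].

For a transverse wave vector $(0,k)$, put $\alpha=\langle\omega\cos(k\sin\theta)\rangle$ and $\beta=\langle\omega\sin\theta\sin(k\sin\theta)\rangle$. Then

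$$
\operatorname{tr}\mathsf A=\alpha+B\cos ks,\qquad \det\mathsf A=B\Big(\alpha\cos ks+\frac\beta s\sin ks\Big).
$$

**Growing sound waves.** For small $k$ the discriminant is $-4bk^2+O(k^4)$, so the eigenvalues are complex conjugate. Their modulus satisfies

$$
|z|^2=\det\mathsf A=1-\Big[\frac14\Big(\frac{\sin\eta}\eta-\cos\eta\Big)+\frac{r^2}8\Big]k^2+O(k^4).
$$

Long transverse waves therefore grow whenever

$$
\Big(\frac{r_0}{v_0\tau}\Big)^2<2\Big(\cos\eta-\frac{\sin\eta}\eta\Big). \tag{A.2}
$$

The right-hand side is positive for $\eta_*<\eta<2\pi$, where $\eta_*\approx4.49$ is the first positive root of $\tan\eta=\eta$. The cause is a negative kinetic viscosity $\nu_2^\perp$. It differs from the cause of the band instability, since the polarization here does not depend on the density.

**Period doubling.** Let $\eta\le\pi$ and $r=0$. The characteristic polynomial at $z=-1$ equals

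$$
(1+\alpha)(1+\cos ks)+\frac\beta s\sin ks .
$$

It vanishes at $k=\pi/s$, with slope $-\beta$. At this point $\beta>0$, because $|k\sin\theta|\le\pi$ on the support of $\omega$.

For slightly larger $k$ there is thus a real eigenvalue below $-1$. By continuity it persists for small $r>0$. This mode changes sign at every time step, and its wavelength is close to $2v_0\tau\sin(\eta/2)$.

**Finite density.** The adjoint of the linearized equation (3) is $\varphi\mapsto(L_1^\dagger+BL_2^\dagger)(E\varphi)$. By Sec. 5.1 it converges, in the sense required by Anselone's theorem, to an operator with the same nonzero eigenvalues as (A.1). Every wave vector that is unstable for (A.1) is therefore unstable for the Enskog equation at all sufficiently large finite densities.

Instabilities far from the threshold also occur in truncated Boltzmann hydrodynamics [3], but the two found here involve no truncation. We have not studied their nonlinear outcome or their relation to the recent large-scale simulations of [24].

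## References

[1] T. Vicsek, A. Czirók, E. Ben-Jacob, I. Cohen, O. Shochet, Phys. Rev. Lett. **75**, 1226 (1995).

[2] J. Toner, Y. Tu, Phys. Rev. E **58**, 4828 (1998).

[3] E. Bertin, M. Droz, G. Grégoire, J. Phys. A **42**, 445001 (2009); A. Peshkov, E. Bertin, F. Ginelli, H. Chaté, Eur. Phys. J. Special Topics **223**, 1315 (2014).

[4] T. Ihle, Phys. Rev. E **83**, 030901 (2011).

[5] T. Ihle, *Chapman-Enskog expansion for the Vicsek model of self-propelled particles*, arXiv:1605.03953.

[6] T. Ihle, Eur. Phys. J. Special Topics **224**, 1303 (2015).

[7] A. Nikoubashman, T. Ihle, arXiv:1905.04082.

[8] L. L. Bonilla, C. Trenado, Phys. Rev. E **98**, 062603 (2018); C. Trenado, L. L. Bonilla, A. Marquina, arXiv:2203.14238.

[9] Y.-L. Chou, T. Ihle, Phys. Rev. E **91**, 022103 (2015).

[10] Y.-L. Chou, R. Wolfe, T. Ihle, Phys. Rev. E **86**, 021120 (2012).

[11] A. Bera, H.-H. Boltz, T. Ihle, Fluids **11**, 311 (2026); arXiv:2612.13029.

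[12] P. Degond, S. Motsch, Math. Models Methods Appl. Sci. **18**, 1193 (2008).

[13] P. Degond, T. Yang, arXiv:1002.2716.

[14] P. Degond, A. Frouvelle, J.-G. Liu, arXiv:1109.2404.

[15] N. Jiang, L. Xiong, T.-F. Zhang, arXiv:1508.04640.

[16] A. Diez, arXiv:1908.00293; M. Briant, A. Diez, S. Merino-Aceituno, arXiv:2004.00883.

[17] B. Efron, C. Stein, Ann. Statist. **9**, 586 (1981).

[18] L. Le Cam, Pacific J. Math. **10**, 1181 (1960).

[19] F. Golse, P.-L. Lions, B. Perthame, R. Sentis, J. Funct. Anal. **76**, 110 (1988).

[20] T. Nishida, Commun. Math. Phys. **61**, 119 (1978).

[21] P. M. Anselone, *Collectively Compact Operator Approximation Theory and Applications to Integral Equations* (Prentice-Hall, 1971), Ch. 4.

[22] J. C. Kluyver, Proc. K. Ned. Akad. Wet. **8**, 341 (1906).

[23] J. A. Pimentel, M. Aldana, C. Huepe, H. Larralde, Phys. Rev. E **77**, 061138 (2008).

[24] Y. Duan, H. Chaté, B. Mahault, X.-q. Shi, arXiv:2610.26569.
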